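\documentclass[10pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype, fullpage}
\usepackage{amsmath, amsthm, amssymb, dsfont, bm, enumitem}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\msf{T}}
\newcommand{\Tc}{\T^{\mathrm{c}}}
\newcommand{\B}{\mc{B}}
\newcommand{\1}{\mathds{1}}
\newcommand{\y}{\bm{y}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
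\newcommand{\Modc}{\msf{Mod}(\Tc)}
\newcommand{\modc}{\msf{mod}(\Tc)}
\newcommand{\Ann}{\msf{Ann}}
\newcommand{\Def}{\msf{Def}^{\otimes}}
\newcommand{\pinj}{\msf{pinj}(\T)}
\newcommand{\Zg}{\msf{Zg}^{\otimes}(\T)}
\newcommand{\closed}[1]{\msf{KZg}^{\otimes}_{\msf{Cl}}(#1)}
\newcommand{\hspec}{\msf{Spc}^{\msf{h}}(\Tc)}
\newcommand{\supph}{\mathrm{supp}^{\msf{h}}}
\newcommand{\rlim}{\varinjlim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{The homological spectrum via annihilators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bird and Williamson identified the homological spectrum of a rigidly-compactly generated tensor-triangulated category with the closed points of a quotient of its Ziegler spectrum, suitably retopologised. We give a short proof which uses neither the correspondence between Serre and definable subcategories nor the existence of enough indecomposable pure injectives. The new ingredient is that the pure injective object attached to a homological prime is always indecomposable, a point which their work left open.
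\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of commutative algebra can be tested on residue fields. For a rigidly-compactly generated tensor-triangulated category $\T$, this role is played by the homological residue fields of Balmer--Krause--Stevenson~\cite{BKSfields}. They are indexed by the \emph{homological primes}, that is, the maximal Serre $\otimes$-ideals $\B$ in the category $\modc$ of finitely presented modules over the compact objects. These primes form Balmer's \emph{homological spectrum} $\hspec$~\cite{BalNil}. Each of them comes with a pure injective object $E_\B$ of $\T$, and these objects underlie a support theory for the whole of $\T$~\cite{BalSupp}.

Pure injectives also form a space of their own. The \emph{Ziegler spectrum}, which originates in the model theory of modules~\cite{Ziegler} and was carried over to triangulated categories by Krause~\cite{KrSmash, KrCoh}, has the indecomposable pure injectives as its points. Wagstaffe~\cite{Wagstaffe} introduced a variant $\Zg$ which takes the tensor product into account. Bird and Williamson considered the set $\closed{\T}$ of closed points in the Kolmogorov quotient of $\Zg$, gave it a Gabriel--Zariski topology, and proved the following~\cite[Theorem 4.20]{BW}. Our purpose is to give a simpler proof.

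\begin{thm*}[\ref{main}]
For every rigidly-compactly generated tensor-triangulated category $\T$, sending $\B$ to the class of any indecomposable pure injective in the $\otimes$-closed definable subcategory generated by $E_\B$ gives a homeomorphism
\[
\Phi\colon \hspec \to \closed{\T}^{\msf{GZ}}.
\]
\end{thm*}

The map is defined in this indirect way because $E_\B$ was not known to be indecomposable, although it is in the examples computed by Balmer--Cameron~\cite{BC}; see~\cite[Remark 4.10]{BW}. The proof in~\cite{BW} gets around this with Krause's fundamental correspondence~\cite{KrCoh} between Serre subcategories, definable subcategories and closed subsets of the Ziegler spectrum, together with its monoidal refinement~\cite{Wagstaffe}. It also transfers definability from $\T$ to the category of flat functors, and appeals to the theory of definable functors. The later account in~\cite[\S 2]{BWfun} works with flat functors throughout and shortens the monoidal step, but it too starts from the fundamental correspondence.

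We remove the obstacle instead.

\begin{thm*}[\ref{indecomposable}]
The object $E_\B$ is indecomposable for every homological prime $\B$.
\end{thm*}

To our knowledge this is new. The proof pulls a decomposition of $E_\B$ back to two submodules of the unit, and then uses that tensoring with a flat module preserves their intersection.

Thus $\Phi(\B)$ is just the class of $E_\B$. The inverse sends $X$ to its \emph{annihilator}, the ideal of finitely presented modules which vanish on tensoring with $X$. A single computation with duals (Proposition~\ref{closure}) shows that specialisation in $\Zg$ is inclusion of annihilators. Every homological prime is the annihilator of a point, namely $E_\B$, so the closed points are the homological primes. None of the results on definability listed above is needed. Apart from the constructions which appear in the statement, we use only two standard properties of the module category, recorded as \ref{M1} and \ref{M2} below.

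Several of the ingredients have precedents. That $\B$ is the annihilator of $E_\B$ is a case of~\cite[Theorem 3.5]{BKSfields}; we need only one inclusion, and we prove it. Playing the annihilator of a flat module against the maximality of $\B$ is a device of Balmer, see~\cite{BalNil} and~\cite[Proposition 3.5]{BalSupp}. Half of Proposition~\ref{closure}, that the objects killed by a finitely presented module form a $\otimes$-closed definable subcategory, is obtained by other means in the proof of~\cite[Proposition 4.12]{BW}. The computation behind that proposition is a form of elementary duality, for which see~\cite{PW} in the present setting.

Section~\ref{sec:background} contains the definitions, and the proof occupies Sections~\ref{sec:ann} and~\ref{sec:points}. In Section~\ref{sec:example} we illustrate the method on $\msf{D}(\Z)$.

\section{Modules and spectra}\label{sec:background}

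In this section we fix notation and define the two spaces to be compared. Throughout, $\T$ is a rigidly-compactly generated tensor-triangulated category with unit $\1$ and internal hom $\iHom$. Thus $D=\iHom(-,\1)$ is a duality on the subcategory $\Tc$ of compact objects, and $\iHom(A,X)\simeq DA\otimes X$ whenever $A$ is compact.

\subsection{Modules}
A \emph{module} is an additive functor $(\Tc)^{\mathrm{op}}\to\msf{Ab}$. Modules form a Grothendieck category $\Modc$, and the functor
\[
\y\colon\T\to\Modc,\qquad \y X=\Hom_\T(-,X)\vert_{\Tc},
\]
is homological and detects zero objects. The subcategory $\modc$ of finitely presented modules consists of the cokernels of the maps $\y\alpha$ with $\alpha$ in $\Tc$. Such a cokernel embeds in $\y C$, where $C\in\Tc$ is the cone of $\alpha$. We use the following facts from~\cite[Appendix A]{BKSframe}; see in particular Proposition A.14 there.
\begin{enumerate}[label=(M\arabic*)]
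\item\label{M1} The category $\Modc$ is locally coherent. Hence $\modc$ is an abelian subcategory, and each submodule of $\y\1$ is the directed union of its finitely presented submodules.
\item\label{M2} Day convolution is a symmetric monoidal structure on $\Modc$ which preserves colimits in each variable. The functor $\y$ is symmetric monoidal, and $-\otimes\y X$ is exact for every $X\in\T$.
\end{enumerate}

\subsection{The Ziegler spectrum}
An object $X$ is \emph{pure injective} if each map $X\to Y$ which $\y$ sends to a monomorphism is split. The functor $\y$ restricts to an equivalence between pure injective objects and injective modules~\cite[Corollary 1.9]{KrSmash}. Let $\pinj$ be the set of isomorphism classes of indecomposable pure injectives, where indecomposable objects are understood to be nonzero.

The \emph{coherent functors} $\T\to\msf{Ab}$ are those of the form
\[
F_\alpha=\coker\bigl(\Hom_\T(\alpha,-)\colon \Hom_\T(B,-)\to\Hom_\T(A,-)\bigr)
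\]
for a map $\alpha\colon A\to B$ in $\Tc$. A subcategory of $\T$ is \emph{definable} if it is the common kernel of a set of coherent functors, and \emph{$\otimes$-closed} if it is stable under tensoring with all objects of $\T$. We write $\Def(X)$ for the smallest $\otimes$-closed definable subcategory containing $X$.

The space $\Zg$ is the set $\pinj$ with closed subsets $\mc{D}\cap\pinj$, for $\mc{D}$ definable and $\otimes$-closed. In particular, the closure of a point $X$ is $\Def(X)\cap\pinj$. Identifying points which have the same closure gives the Kolmogorov quotient $\msf{KZg}^\otimes(\T)$, in which we denote the class of $X$ by $[X]$. The closed points of this quotient form the set $\closed{\T}$. Following~\cite{BW}, the space $\closed{\T}^{\msf{GZ}}$ is this set with the basis of open subsets
\[
[A]_\otimes=\{[X]\in\closed{\T} : \iHom(A,X)=0\},\qquad A\in\Tc.
\]
Corollary~\ref{points} will confirm that this condition does not depend on the representative $X$.

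\subsection{The homological spectrum}
A \emph{Serre $\otimes$-ideal} is a Serre subcategory of $\modc$ which is stable under tensoring with finitely presented modules. It is proper exactly when it omits $\y\1$. By Zorn's lemma, every proper Serre $\otimes$-ideal therefore lies in a maximal proper one, and the latter are the \emph{homological primes}.

Let $\B$ be a homological prime. The direct limits of objects of $\B$ form a localising subcategory $\rlim\B$, that is, a Serre subcategory of $\Modc$ closed under coproducts~\cite[\S 2]{KrSpec}. It is the kernel of the exact quotient functor $Q\colon\Modc\to\Modc/\rlim\B$, whose right adjoint $R$ is fully faithful and preserves injectives. Let $\iota\colon Q\y\1\to I$ be an injective hull. As in~\cite[\S 3]{BKSfields}, the pure injective $E_\B$ is defined by $\y E_\B=RI$. We write
\[
\eta\colon\y\1\to\y E_\B
\]
for the adjoint of $\iota$. The space $\hspec$ is the set of homological primes with the basis of closed subsets
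\[
\supph(A)=\{\B : \iHom(A,E_\B)\neq0\},\qquad A\in\Tc.
\]

The next lemma unpacks the definition of $E_\B$, after which the quotient category plays no further part.

\begin{lem}\label{hull}
Let $\B$ be a homological prime.
\begin{enumerate}[label=(\arabic*)]
\item $\Hom(L,\y E_\B)=0$ for all $L\in\rlim\B$.
\item $\ker\eta\in\rlim\B$, and $E_\B\neq0$.
\item If $N\subseteq\y E_\B$ is a submodule with $N\cap\im\eta=0$, then $N=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), we have $\Hom(L,RI)\simeq\Hom(QL,I)=0$. For (2), the counit $QRI\simeq I$ identifies $Q\eta$ with the monomorphism $\iota$, so $Q(\ker\eta)=0$. If $E_\B$ were zero, the finitely presented module $\y\1$ would lie in $\rlim\B$, and so would be a retract of an object of the proper ideal $\B$. For (3), exactness of $Q$ gives $QN\cap\im\iota=0$. As $\iota$ is essential we get $QN=0$, and then $N=0$ by (1).
\end{proof}

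\section{Annihilators and definable subcategories}\label{sec:ann}

In this section we express the closure of a point of $\Zg$ in terms of the following invariant.

\begin{defn}
The \emph{annihilator} of $X\in\T$ is $\Ann(X)=\{f\in\modc : f\otimes\y X=0\}$.
\end{defn}

By \ref{M2} this is a Serre $\otimes$-ideal, and $\Ann(X)\subseteq\Ann(Z\otimes X)$ for all $Z\in\T$. It is proper if and only if $X\neq0$.

\begin{prop}\label{closure}
For every $X\in\T$ we have $\Def(X)=\{Y\in\T : \Ann(X)\subseteq\Ann(Y)\}$.
\end{prop}
\begin{proof}
For a map $\alpha$ in $\Tc$, put $f_\alpha=\coker(\y D\alpha)$. As $D$ is a duality, every finitely presented module has this form. For $C\in\Tc$ and $Y\in\T$, \ref{M2} and rigidity give
\begin{equation}\label{formula}
(f_\alpha\otimes\y Y)(C)\simeq\coker\Hom_\T(C,D\alpha\otimes Y)\simeq F_\alpha(DC\otimes Y)\simeq F_{C\otimes\alpha}(Y).
\end{equation}
Let $\mc{D}$ be the right hand side of the claimed equality. It contains $X$ and is $\otimes$-closed. By \eqref{formula} it is the common kernel of the functors $F_{C\otimes\alpha}$ with $C\in\Tc$ and $f_\alpha\in\Ann(X)$, so it is definable. Hence $\Def(X)\subseteq\mc{D}$.

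Conversely, let $Y\in\mc{D}$ and let $F_\alpha$ be a coherent functor which vanishes on $\Def(X)$. It vanishes on every $DC\otimes X$, so $f_\alpha\in\Ann(X)\subseteq\Ann(Y)$ by \eqref{formula}. Taking $C=\1$ in \eqref{formula} gives $F_\alpha(Y)=0$. Hence $Y\in\Def(X)$.
\end{proof}

\begin{cor}\label{points}
Let $X,Y\in\pinj$ and $A\in\Tc$.
\begin{enumerate}[label=(\arabic*)]
\item $[X]=[Y]$ if and only if $\Ann(X)=\Ann(Y)$.
\item $[X]$ is a closed point if and only if $\Ann(X)$ is maximal among the annihilators of objects of $\pinj$.
\item $\iHom(A,X)=0$ if and only if $\y DA\in\Ann(X)$. In particular, this condition depends only on $[X]$.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition~\ref{closure}, $Y$ lies in the closure of $X$ exactly when $\Ann(X)\subseteq\Ann(Y)$. This gives (1). It also gives (2), since $[X]$ is closed exactly when every point in the closure of $X$ has class $[X]$. Part (3) holds because $\y\iHom(A,X)\simeq\y DA\otimes\y X$.
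\end{proof}

\section{From primes to points}\label{sec:points}

We now show that $E_\B$ is a point of $\Zg$ with annihilator $\B$, and then deduce the main theorem.

\subsection{Indecomposability}
Fix a homological prime $\B$. We begin with the annihilator.

\begin{lem}\label{annE}
If $X$ is a nonzero direct summand of $E_\B$, then $\Ann(X)=\B$. In particular, $\Ann(E_\B)=\B$.
\end{lem}
\begin{proof}
Let $f\in\B$. For any module $M$, the module $f\otimes M$ is a quotient of a coproduct of modules $f\otimes\y A\in\B$ with $A$ compact, so it lies in $\rlim\B$. Choose an embedding $f\to\y C$ with $C$ compact. By \ref{M2}, the induced map $f\otimes\y E_\B\to\y C\otimes\y E_\B$ is a monomorphism, and $\y C$ is dualisable with dual $\y DC$. But Lemma~\ref{hull}(1) gives
\[
\Hom(f\otimes\y E_\B,\ \y C\otimes\y E_\B)\simeq\Hom(f\otimes\y E_\B\otimes\y DC,\ \y E_\B)=0,
\]
so $f\otimes\y E_\B=0$. Thus $\B\subseteq\Ann(E_\B)\subseteq\Ann(X)$. Since $\Ann(X)$ is proper and $\B$ is maximal, these inclusions are equalities.
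\end{proof}

\begin{thm}\label{indecomposable}
The object $E_\B$ is indecomposable.
\end{thm}
\begin{proof}
We know that $E_\B\neq0$. Suppose that $E_\B=X\oplus Y$ with $X\neq0$, and consider the submodules
\[
U=\eta^{-1}(\y X)\quad\text{and}\quad V=\eta^{-1}(\y Y)
\]
of $\y\1$. Their intersection is $\ker\eta$, which is a direct limit of objects of $\B=\Ann(X)$ by Lemmas~\ref{hull}(2) and~\ref{annE}. The functor $-\otimes\y X$ is exact, so it takes $U$ and $V$ to submodules of $\y\1\otimes\y X=\y X$, and
\begin{equation}\label{disjoint}
(U\otimes\y X)\cap(V\otimes\y X)=(\ker\eta)\otimes\y X=0.
\end{equation}

Let $i\colon U\to\y\1$ be the inclusion, and let $\eta_X\colon\y\1\to\y X$ be the first component of $\eta$. Up to the unit isomorphisms we have $\eta_X\circ i=i\otimes\eta_X=(i\otimes\y X)\circ(U\otimes\eta_X)$. Therefore
\begin{equation}\label{contained}
\y X\cap\im\eta=\eta_X(U)\subseteq U\otimes\y X.
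\end{equation}

By \eqref{disjoint} and \eqref{contained}, the submodule $V\otimes\y X$ of $\y X$ meets $\im\eta$ trivially, so it is zero by Lemma~\ref{hull}(3). By exactness, every finitely presented submodule of $V$ then lies in $\Ann(X)=\B$, and so $V\in\rlim\B$ by \ref{M1}. Now Lemma~\ref{hull}(1) gives $\y Y\cap\im\eta=\eta(V)=0$. Applying Lemma~\ref{hull}(3) once more, we obtain $\y Y=0$, and hence $Y=0$.
\end{proof}

\subsection{The homeomorphism}
It remains to combine this with Section~\ref{sec:ann}.

\begin{thm}\label{main}
The assignment $\Phi(\B)=[E_\B]$ defines a homeomorphism
\[
\Phi\colon\hspec\to\closed{\T}^{\msf{GZ}}
\]
with inverse $[X]\mapsto\Ann(X)$. Moreover, $\Phi(\B)=[E]$ for every $E\in\Def(E_\B)\cap\pinj$, so $\Phi$ is the map of~\cite{BW}.
\end{thm}
\begin{proof}
The annihilator of any object of $\pinj$ is proper, so it is contained in a homological prime. On the other hand, every homological prime $\B$ is the annihilator of $E_\B\in\pinj$, by Lemma~\ref{annE} and Theorem~\ref{indecomposable}. The maximal annihilators of objects of $\pinj$ are therefore exactly the homological primes. By Corollary~\ref{points}(1) and (2), the map $[X]\mapsto\Ann(X)$ is a bijection $\closed{\T}\to\hspec$ with inverse $\Phi$.

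For $A\in\Tc$, we have $\Phi(\B)\in[A]_\otimes$ if and only if $\iHom(A,E_\B)=0$, that is, $\B\notin\supph(A)$. So $\Phi$ matches the basic open sets of the two spaces, and is a homeomorphism.

Finally, let $E\in\Def(E_\B)$ be nonzero. The proper ideal $\Ann(E)$ contains $\B$ by Proposition~\ref{closure}, and hence equals $\B$. If $E\in\pinj$, this says that $[E]=[E_\B]$.
\end{proof}

\begin{rem}
Together with Proposition~\ref{closure}, the last paragraph shows that $\Def(E)=\Def(E_\B)$ for every nonzero $E\in\Def(E_\B)$. This recovers the simplicity of $\Def(E_\B)$ proved in~\cite[Proposition 4.4]{BW}.
\end{rem}

\begin{rem}
We have topologised $\hspec$ as in~\cite{BW}. The original definition in~\cite{BalNil} uses the basic closed sets $\{\B : \y A\notin\B\}$. By Corollary~\ref{points}(3) and Lemma~\ref{annE}, such a set equals $\supph(DA)$, so the two definitions give the same basis.
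\end{rem}

\section{An example: annihilators in \texorpdfstring{$\msf{D}(\Z)$}{D(Z)}}\label{sec:example}

In~\cite[\S 5]{BW}, the space $\closed{\msf{D}(\Z)}^{\msf{GZ}}$ is computed from the classification of indecomposable pure injective abelian groups. We close by showing how annihilators give the same answer without that classification. All tensor products in $\msf{D}(\Z)$ are derived.

Let $k$ range over the prime fields $\F_p$ and $\Q$, placed in degree zero. Each $k$ is indecomposable. It is also pure injective, because $\Hom(-,k)\simeq\Hom_k(H_0(k\otimes-),k)$, and by \ref{M2} this functor sends a map $\beta$ to a surjection whenever $\y\beta$ is a monomorphism.

Let $X\neq0$. Then $k\otimes X\neq0$ for some $k$: if $\F_p\otimes X=0$ for all $p$, then every prime acts invertibly on $X$, and $X\simeq\Q\otimes X$. For such a $k$, the object $k\otimes X$ is a nonempty coproduct of shifts of $k$, so $\Ann(X)\subseteq\Ann(k)$. The ideals $\Ann(k)$ are pairwise incomparable, since
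\[
\y\F_p\in\Ann(k)\iff k\neq\F_p
\qquad\text{and}\qquad
\im(p\colon\y\Z\to\y\Z)\in\Ann(k)\iff k=\F_p.
\]
By Corollary~\ref{points}, the classes $[k]$ are therefore distinct, and they are precisely the closed points.

Every compact object is a finite sum of shifts of groups $\Z/n$ with $n\geq0$, and $[\Z/n]_\otimes$ consists of the $[k]$ such that $n\neq0$ in $k$. These are the basic Zariski open sets, so Theorem~\ref{main} gives
\[
\msf{Spc}^{\msf{h}}(\msf{D}(\Z)^{\mathrm{c}})\cong\closed{\msf{D}(\Z)}^{\msf{GZ}}\cong\msf{Spec}(\Z).
\]

\end{document}
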